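\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Projective normality of smooth toric varieties below the Ewald-Wessels bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a numerical criterion for the surjectivity of multiplication of sections of two ample line bundles on a smooth projective toric variety of dimension $d$. It shows that Oda's projective normality conjecture holds for every line bundle of degree at least $d/2$ on the invariant curves. This halves the Ewald-Wessels bound, which is sharp for singular varieties.
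\end{abstract}

\maketitle

\section{Main result}

We prove a case of Oda's conjecture on projective normality that applies in every dimension and Picard rank. Throughout, $X$ is a smooth projective toric variety of dimension $d$ over an algebraically closed field $k$, and $A$ and $B$ are ample invariant divisors on $X$. Our main result (Theorem~\ref{thm:main}) concerns the multiplication map
\[
\mu\colon H^0(X,A)\otimes H^0(X,B)\longrightarrow H^0(X,A+B).
\]
It falls short of the full conjecture; Remark~\ref{rmk:open} says what is left.

The question comes from the diagonal. Brown and Erman~\cite{BE} recover the short resolutions of Hanlon-Hicks-Lazarev~\cite{HHL} by replacing the multigraded coordinate ring of the diagonal $X\subseteq X\times X$ with its normalization. The two rings define the same sheaf. To study projective embeddings of $X$, one must also know in which degrees they agree, and they agree in degree $(A,B)$ exactly when $\mu$ is onto. Oda~\cite{Oda} asked whether this always happens. The case where $B$ is a multiple of $A$ is the conjecture that smooth lattice polytopes are normal. The difficulty turns out to lie in projective spaces of low degree inside $X$.

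\begin{defn}\label{defn:small}
For an invariant curve $C$, set $\ell(C)=\min(A\cdot C,\,B\cdot C)$. A \defi{simplex} of $X$ is an invariant subvariety $V\cong\PP^m$ with $m\geq1$, and $\ell(V)$ is the value of $\ell$ on its lines. We call $V$ \defi{small} if $\ell(V)<m$, and \defi{maximal} if no larger simplex contains it. An invariant curve \defi{leaves} $V$ if it meets $V$ and does not lie in $V$.
\end{defn}

\begin{thm}\label{thm:main}
Suppose that
\[
\ell(V)+\ell(C)\geq d\quad\text{whenever $C$ leaves a maximal small simplex $V$.}\tag{$*$}
\]
Then $\mu$ is surjective.
\end{thm}

The proof uses three lemmas from Section~\ref{sec:facts}, and the following notation. Let $M$ be the character lattice, $\rho_i$ the primitive ray generators, and $D_i$ the invariant prime divisors. We identify a cone with its set of indices. If $A=\sum a_iD_i$, we set $p_i=\langle-,\rho_i\rangle+a_i$, so that the polytope of $A$ is $P=\{p_i\geq0\text{ for all }i\}$. Likewise $B$ gives $b_i$, $q_i$ and $Q$. A maximal cone $\sigma$ determines vertices $v_\sigma\in P$ and $w_\sigma\in Q$, the basis $(\xi_{\sigma,j})_{j\in\sigma}$ of $M$ dual to $(\rho_j)_{j\in\sigma}$, and the parallelepiped $\square_\sigma=\sum_j[0,\xi_{\sigma,j}]$.

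For a simplex $V\cong\PP^m$, let $J$ index the $d-m$ divisors $D_j$ that contain $V$, and let $I$ index the $m+1$ others that meet $V$. Let $C\subseteq V$ be a line, and set $\gamma_j=-D_j\cdot C$ for $j\in J$ and $J^+=\{j\in J:\gamma_j>0\}$. The wall relation of $C$ reads
\begin{equation}\label{eq:rel}
\sum_{i\in I}\rho_i=\sum_{j\in J}\gamma_j\rho_j,\qquad\text{so that}\qquad \sum_{i\in I}p_i=A\cdot C+\sum_{j\in J}\gamma_jp_j,
\end{equation}
and similarly for the $q_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $d$, the case $d=0$ being trivial. Given $x\in(P+Q)\cap M$, we must write $x$ as a sum of lattice points of $P$ and $Q$. Set $u_i=\langle x,\rho_i\rangle+a_i+b_i\geq0$. If some $u_i$ is zero, we apply the induction hypothesis to $D_i$, which satisfies $(*)$ by Lemma~\ref{lem:frustum}(2). So assume that $u_i\geq1$ for all $i$.

Let $V\cong\PP^m$ be a maximal small simplex. By Lemma~\ref{lem:structure}(2), all $\gamma_j$ are nonnegative, and $Y=\bigcap_{j\in J^+}D_j$ is a $\PP^m$-bundle over a smooth projective toric variety $W$, with $V$ as a fiber. Set $s=\dim W$ and $c=d-\ell(V)$, and note that $|J^+|+s=d-m$. We say that $x$ is \emph{near} $V$ if $\sum_{j\in J^+}u_j<2c-s$.

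\medskip
\noindent\emph{Case 1: $x$ is near some maximal small simplex $V$.}
For $j\in J^+$ we can choose integers $e_j,f_j\geq0$ with $e_j+f_j=u_j$ such that both $\sum_{J^+}e_j$ and $\sum_{J^+}f_j$ are at most $c-s/2$. By~\eqref{eq:rel}, we can then choose integers $e_i,f_i\geq0$ with $e_i+f_i=u_i$ for $i\in I$ such that
\[
\sum_Ie_i=A\cdot C+\sum_{J^+}\gamma_je_j\qquad\text{and}\qquad\sum_If_i=B\cdot C+\sum_{J^+}\gamma_jf_j.
\]
Let $H$ index the divisors $D_h$ that cut out the preimages in $Y$ of the invariant prime divisors of $W$. Define
\[
P'=\{p_i=e_i\text{ for }i\in I\cup J^+,\ \ p_h\geq0\text{ for }h\in H\},
\]
and define $Q'$ in the same way from the $q_i$ and $f_i$. For a maximal cone $\tau\subseteq H$ of $W$, let $y_\tau$ be the point where $p_i=e_i$ for $i\in I\cup J^+$ and $p_h=0$ for $h\in\tau$. It is a lattice point, since $I\cup J^+\cup\tau$ with one element of $I$ removed is a maximal cone of $X$. So $P'$ is a lattice translate of the polytope of a divisor $A'$ on $W$. In the same way $Q'$ gives $B'$.

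The fiber $V_\tau$ of $Y$ over the fixed point $\tau$ is again a maximal small simplex, with $\ell(V_\tau)=\ell(V)$ and with the same relation~\eqref{eq:rel}. By $(*)$ and Lemma~\ref{lem:frustum}(1), $P$ contains
\[
F_\tau=\Bigl\{p_i\geq0\text{ for }i\in I\cup J^+,\ \ p_h=0\text{ for }h\in\tau,\ \ \sum_{J^+}p_j\leq c\Bigr\}.
\]
Since $y_\tau\in F_\tau$, each $y_\tau$ lies in $P$, and hence in $P'$. Thus $A'$ is nef, $P'$ is the convex hull of the $y_\tau$, and $P'\subseteq P$.

Now let $\tau'$ be adjacent to $\tau$, with $\tau'\setminus\tau=\{h\}$. The degree of $A'$ on the corresponding curve is $p_h(y_\tau)$. A vertex of $F_\tau$ either has $\sum_{J^+}p_j=c$, or is a vertex of $P$ at which $p_h$ is the $A$-degree of a curve leaving $V_\tau$. In both cases $p_h+\sum_{J^+}p_j\geq c$ there. So this inequality holds on all of $F_\tau$, and $p_h(y_\tau)\geq s/2$. The same argument applies to $B'$. Hence $(W,A',B')$ satisfies $(*)$. As $u_h\geq0$ for $h\in H$, we have $x\in P'+Q'$, and we are done by induction.

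\medskip
\noindent\emph{Case 2: $x$ is near no maximal small simplex.}
For each maximal cone $\sigma$, we find real numbers $t_j\geq0$ for $j\in\sigma$ such that, with $o_\sigma=\sum t_j\xi_{\sigma,j}$,
\begin{equation}\label{eq:box}
2t_j+1\leq u_j,\qquad v_\sigma+o_\sigma+\square_\sigma\subseteq P,\qquad w_\sigma+o_\sigma+\square_\sigma\subseteq Q.
\end{equation}
If the fixed point $\sigma$ lies on no small simplex, then $t=0$ works by Lemma~\ref{lem:structure}(1). Otherwise it lies on a maximal small simplex $V$, and $\sigma=(I\setminus\{i_0\})\cup J$ for some $i_0\in I$. Since $x$ is not near $V$,
\[
\sum_{J^+}(u_j-1)\geq2c-(d-m)=d+m-2\ell(V)\geq2\bigl(m-\ell(V)\bigr).
\]
So we can choose $t$ supported on $J^+$ with $2t_j+1\leq u_j$ and $\sum t_j=m-\ell(V)$. On $v_\sigma+o_\sigma+\square_\sigma$ we have $t_j\leq p_j\leq t_j+1$ for $j\in\sigma$. Therefore
\[
\sum_Jp_j\leq\bigl(m-\ell(V)\bigr)+(d-m)=c\qquad\text{and}\qquad p_{i_0}\geq\ell(V)+\bigl(m-\ell(V)\bigr)-m=0,
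\]
where the second inequality uses~\eqref{eq:rel}. The same estimates hold for $Q$. Now $(*)$ and Lemma~\ref{lem:frustum}(1) give~\eqref{eq:box}.

Set $\xi_\sigma=\sum_j\xi_{\sigma,j}$ and $x_\sigma=v_\sigma+w_\sigma+2o_\sigma+\xi_\sigma$. For $j\in\sigma$ we have $\langle x-x_\sigma,\rho_j\rangle=u_j-2t_j-1\geq0$. Every linear form on $M_\RR$ lies in some $\sigma$, so no linear form is strictly smaller at $x$ than at every $x_\sigma$. Hence $x$ is a convex combination $\sum\lambda_\sigma x_\sigma$. By Lemma~\ref{lem:cover}, there are points $z_\sigma\in\square_\sigma$ such that
\[
y=\sum\lambda_\sigma(v_\sigma+o_\sigma+z_\sigma)\in M.
\]
Then $x-y=\sum\lambda_\sigma(w_\sigma+o_\sigma+\xi_\sigma-z_\sigma)$, and $\xi_\sigma-z_\sigma\in\square_\sigma$. By~\eqref{eq:box}, $y\in P$ and $x-y\in Q$.
\end{proof}

We turn to consequences of Theorem~\ref{thm:main} and to earlier work. The first consequence makes no reference to simplices.

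\begin{thm}\label{thm:half}
If $A$ and $B$ have degree at least $d/2$ on every invariant curve, then $\mu$ is surjective. In particular, a smooth lattice $d$-polytope with edges of lattice length at least $d/2$ is normal, and $nA$ is projectively normal for every ample $A$ and every integer $n\geq d/2$.
\end{thm}

For an arbitrary projective toric variety of dimension $d\geq2$, Ewald-Wessels~\cite{EW} showed that $nA$ is very ample for $n\geq d-1$. It is projectively normal in the same range~\cite{LTZ,BGT}. That bound is sharp even for simplicial varieties (Example~\ref{ex:singular}), and we know of no published bound below $d-1$ that holds for all smooth $X$ in every dimension. For polytopes that need not be dilates, Gubeladze~\cite{Gub} proved normality when the edges have length at least $4d(d+1)$, and Haase-Hofmann~\cite{HH} lowered this to $2d(d+1)$. Neither result assumes smoothness. Without any bound on degrees, Oda's question has a positive answer for surfaces~\cite{Fak}, in Picard rank at most three~\cite{Rob}, and for combinatorial products of simplices~\cite{CLL}.

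The second consequence returns to the diagonal. Let $T$ be the Cox ring of $X\times X$, let $I_\Delta\subseteq T$ be the defining ideal of the diagonal, and let $R$ be the normalization of $T/I_\Delta$.

\begin{thm}\label{thm:diagonal}
If $(*)$ holds, then $(T/I_\Delta)_{(A,B)}=R_{(A,B)}$. Thus the length $d$ free resolution of $R$ in~\cite{BE} resolves $T/I_\Delta$ itself in degree $(A,B)$.
\end{thm}

Both statements follow quickly from Theorem~\ref{thm:main}. The hypothesis of Theorem~\ref{thm:half} implies $(*)$, and normality follows by letting $B$ run over the positive multiples of $A$. For Theorem~\ref{thm:virtual}\label{thm:virtual-anchor}\iffalse\fi\ref{thm:diagonal}, let $S$ be the Cox ring of $X$, with variables $x_i$. Then $T/I_\Delta$ is the subring of the group ring $S[\Pic X]$ generated by the $x_i$ and the $x_it^{D_i}$. Its piece of degree $(A,B)$ is $\operatorname{im}(\mu)\cdot t^B$. The ring $S[\Pic X]$ is normal and has the same fraction field, so $R_{(A,B)}\subseteq S_{A+B}\cdot t^B$. Equality holds because every lattice point of $P+Q$ is a sum of rational points of $P$ and $Q$.

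Several ingredients of the proof have antecedents. Parallelepipeds at the corners of a polytope are central to~\cite{Gub}, and smooth polytopes that contain all of them are studied in~\cite{CPS}. Payne~\cite{Pay} relates Frobenius splittings of the diagonal to a covering property of a symmetric polytope. Lemma~\ref{lem:cover} is proved by the standard method of isolating a log canonical center, as used for abelian varieties in~\cite{LPP}. Its statement is reminiscent of the work of Alon-Linial-Meshulam~\cite{ALM} on additive bases.

\begin{remark}\label{rmk:open}
Condition $(*)$ allows small simplices of any dimension and degree. It puts no restriction on curves that miss them. It says nothing about a small simplex with a short curve leaving it, because Lemma~\ref{lem:frustum}(1) then describes too little of $P$. The theorem shows that any smooth non-normal polytope must have such a configuration. We also do not treat the case where $B$ is only nef, which is part of Oda's original question.
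\end{remark}

\section{Some facts about zonotopes and toric varieties}\label{sec:facts}

We use the dictionary between divisors and polytopes freely; see~\cite[Chapters 4 and 6]{CLS}.

\begin{lemma}\label{lem:cover}
Let $\square_1,\dots,\square_r$ be parallelepipeds spanned by bases of $M\cong\ZZ^d$. Let $Z=\sum\lambda_\nu\square_\nu$, where $\lambda_\nu\geq0$ and $\sum\lambda_\nu=1$. Then $z+Z$ meets $M$ for every $z\in M_\RR$.
\end{lemma}

\begin{proof}
Fix a basis $e_1,\dots,e_d$ of $M$ and set $e_0=-\sum_{i=1}^d e_i$. The conclusion is a closed condition on $(z,\lambda)$. So we may assume that $z$ is rational, that the $\lambda_\nu$ are positive and rational, and that our bases include the $d+1$ bases contained in $\{e_0,\dots,e_d\}$. For the same reason, it is enough to find a lattice point in $z+(1+\epsilon)Z$ for each rational $\epsilon>0$.

Let $X'$ be a smooth projective complex toric variety whose fan refines the normal fan of $Z$, and let $U$ be its torus. For each vector $\xi$ in one of our bases, the character $\chi^\xi$ extends to a morphism $X'\to\PP^1$. Its fiber $E_\xi$ over $1$ is linearly equivalent to the nef divisor with polytope $[0,\xi]$. Let $\Gamma_\nu$ be the sum of the $E_\xi$ over the $\nu$-th basis, and set $\Gamma=\sum\lambda_\nu\Gamma_\nu$. Then $\Gamma$ is $\QQ$-linearly equivalent to the nef and big $\QQ$-divisor with polytope $Z$.

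We claim that the identity $1\in U$ is the only point where $(U,\Gamma)$ is not klt. In suitable coordinates, $\Gamma_\nu|_U$ is the simple normal crossing divisor $\prod_j(\chi_j-1)=0$. Log discrepancies are affine functions of the boundary. So $(U,\Gamma)$ is log canonical, and a divisor over $U$ has log discrepancy zero for $\Gamma$ exactly when it does for every $\Gamma_\nu$. The blow-up of $1$ gives such a divisor. Conversely, the center of such a divisor is a stratum of every $\Gamma_\nu$. It is thus a subtorus whose annihilator $M'\neq0$ is spanned by part of each basis. Suppose $M'$ has rank $n<d$. It contains some $e_i$, and also $n$ members of the basis that omits $e_i$. These $n+1$ vectors are independent, which is absurd. Hence $M'=M$, and the claim follows.

Let $G$ be the nef invariant $\QQ$-divisor with polytope $z+(1+\epsilon)Z$. Set $L=\lceil G\rceil$ and $D=\Gamma+(L-G)$. Then $D$ is effective, and $L-D\sim_\QQ\epsilon\Gamma$ is nef and big. Nadel's theorem~\cite[Theorem 9.4.8]{Laz} says that in this situation
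\[
H^1\bigl(X',\cO(K_{X'}+L)\otimes\mathcal J(D)\bigr)=0,
\]
where $\mathcal J(D)$ is the multiplier ideal. Since $D|_U=\Gamma|_U$, the identity is an isolated point of the zero scheme of $\mathcal J(D)$. Therefore $K_{X'}+L$ has a nonzero section. Writing $g_\rho$ for the coefficients of $G$, we obtain $y\in M$ with $\langle y,\rho\rangle+\lceil g_\rho\rceil-1\geq0$ for every ray $\rho$ of $X'$. Then $\langle y,\rho\rangle+g_\rho>0$ for all $\rho$, so $y\in z+(1+\epsilon)Z$.
\end{proof}

\begin{lemma}\label{lem:frustum}
Let $V$ be a simplex of $X$.
\begin{enumerate}
\item Suppose that all $\gamma_j\geq0$, and that $A$ has degree at least $c>0$ on every curve leaving $V$. Then $P$ contains the \emph{frustum of height $c$}
\[
\Bigl\{p_i\geq0\text{ for }i\in I\cup J,\ \ \sum_Jp_j\leq c\Bigr\}.
\]
\item Assume $(*)$. Suppose that $V$ is small, and is maximal as a simplex of an invariant subvariety $Y$. Then $\ell(V)+\ell(C)\geq d$ for every curve $C\subseteq Y$ leaving $V$.
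\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:rel}, the slice of the frustum on which $p_j=t_j$ for $j\in J$ is the convex hull of the points $v_\sigma+\sum_Jt_j\xi_{\sigma,j}$, as $\sigma$ runs over the fixed points of $V$. Each of these is a convex combination of $v_\sigma$ and the points $v_\sigma+c\,\xi_{\sigma,j}\in P$. This proves (1). For (2), let $V'\supseteq V$ be a maximal simplex of $X$. It is small, and $\ell(V')=\ell(V)$. The simplex $V'\cap Y$ equals $V$ by maximality, so $C$ leaves $V'$.
\end{proof}

The last lemma relies on Reid's description of toric extremal contractions~\cite[\S2]{Reid}; see~\cite[\S\S1--2]{Cas} for the smooth case. We need the following form of it. \emph{If a divisor on a smooth projective toric variety $Y$ is not nef, then it has negative degree on the lines of a simplex $V\subseteq Y$ such that all $\gamma_j\geq0$, and such that $V$ is a fiber of a toric projective bundle structure on $Y$ if all $\gamma_j=0$.} A simplex with all $\gamma_j\geq0$ is maximal, because a hyperplane in a projective space has positive normal bundle. Moreover, its set $I$ is not a cone, by~\eqref{eq:rel}.

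\begin{lemma}\label{lem:structure}
Assume $(*)$.
\begin{enumerate}
\item If the fixed point $\sigma$ lies on no small simplex, then $v_\sigma+\square_\sigma\subseteq P$ and $w_\sigma+\square_\sigma\subseteq Q$.
\item If $V$ is a maximal small simplex, then all $\gamma_j\geq0$, and $\bigcap_{j\in J^+}D_j$ is a toric projective bundle with $V$ as a fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the following observation. Let $Y$ be an invariant subvariety, with face $P_Y\subseteq P$. Let $\theta$ be a cone in the fan of $Y$ such that $A-\sum_{i\in\theta}D_i$ is not nef on $Y$. Reid's theorem gives a simplex $V'\subseteq Y$. Denote its data, computed in $Y$, by $m',I',J',\gamma'$, and let $a'$ be the $A$-degree of its lines. Then
\[
1\leq a'<|I'\cap\theta|\leq m',
\]
so $V'$ is small. By Lemma~\ref{lem:frustum}, $P_Y$ contains the frustum of height $d-a'$ over $V'$.

For (1), it suffices by symmetry to treat $P$. Suppose that $v_\sigma+\square_\sigma\not\subseteq P$. Choose a minimal $\theta\subseteq\sigma$ such that $z=v_\sigma+\sum_{i\in\theta}\xi_{\sigma,i}\notin P$, and let $Y=\bigcap_{j\in\sigma\setminus\theta}D_j$. If $A-\sum_{i\in\theta}D_i$ were nef on $Y$, then $z$ would be a vertex of its polytope, which lies in $P_Y$. So the observation applies. If $\gamma'=0$, then the fiber through $\sigma$ is a small simplex, contrary to assumption. Hence we can choose $j_0\in J'$ with $\gamma'_{j_0}\geq1$. Choose also $i_0\in I'\setminus\theta$.

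Let $y$ be the lattice point in the affine span of $P_Y$ with $p_{j_0}(y)=m'-a'$ and with $p_i(y)=1$ for $i\in(I'\cup J')\setminus\{i_0,j_0\}$. Then $p_{i_0}(y)\geq0$ by~\eqref{eq:rel}, and
\[
\sum_{J'}p_j(y)=\dim Y-a'-1<d-a'.
\]
Thus $y\in P_Y$, and near $y$ the polytope $P_Y$ is cut out by $p_{i_0}\geq0$ alone. It follows that $p_i(y)\geq1$ for all $i\in\theta$. So $y-z$ is a nonnegative combination of the $\xi_{\sigma,i}$ with $i\in\theta$. On the other hand, $p_h(z)<0$ for some $h$. By minimality of $\theta$, we have $p_h(z-\xi_{\sigma,i})\geq0$, and so $\langle\xi_{\sigma,i},\rho_h\rangle<0$ for all $i\in\theta$. This gives $p_h(y)<0$, a contradiction.

For (2), let $C\subseteq V$ be a line. By symmetry we may assume that $A\cdot C<m$. Let $Y=\bigcap_{j\in J^+}D_j$. By~\eqref{eq:rel}, we have $\sum_Ip_i\leq A\cdot C<d$ on $P_Y$. Let $\theta$ be $I$ with one element removed. Then $A-\sum_{i\in\theta}D_i$ is negative on $C$, so the observation applies, and we can choose $i\in I'\cap I$. If some $\gamma'_j$ were positive, then $p_i$ would take a value of at least $a'+(d-a')=d$ on the frustum over $V'$, which is impossible. So $Y$ is a projective bundle, and $I'$ indexes its relative hyperplanes.

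Choose a fixed point of $V\cap D_i$, and let $V''$ be the fiber through it. Exactly one invariant curve through this point is not contained in $D_i$, and it lies in both $V$ and $V''$. So the lines of $V$ and $V''$ have the same class, and $I'=I\cup\{j\in J:\gamma_j<0\}$. Hence $V\subseteq V''$. Since $V$ is maximal, $V=V''$, and no $\gamma_j$ is negative.
\end{proof}

\section{Examples}

\begin{example}\label{ex:singular}
Smoothness is essential in Theorem~\ref{thm:half}, as a standard example shows (compare~\cite{EW}). Let $d\geq3$ and
\[
w=\tfrac1{d-1}(d-2,\dots,d-2,1),\qquad M=\ZZ^d+\ZZ w.
\]
Let $P$ be the convex hull of the origin and the standard basis vectors. The class of a point of $M$ modulo $\ZZ^d$ is determined by its last coordinate. It follows that $w$ is not a sum of two nonzero points of $M\cap\RR^d_{\geq0}$. The coordinates of $w$ add up to more than $d-2$. So $nP$ is not very ample, and hence not normal, for $1\leq n\leq d-2$.
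\end{example}

\begin{example}
Let $d\geq3$, and let $A_0$ be a divisor of degree at least $d+1$ on every invariant curve of a smooth projective toric $d$-fold. Let $\pi$ be the blow-up of all the fixed points, with exceptional divisors $E_\nu$, and take $A=B=\pi^*A_0-\sum E_\nu$. The maximal small simplices are the $E_\nu\cong\PP^{d-1}$. They have degree $1$, and the curves leaving them have degree at least $d-1$. So $(*)$ holds, although $v_\sigma+\square_\sigma\not\subseteq P$ for every $\sigma$. Case 2 of the proof moves each parallelepiped to lattice distance $d-2$ from the exceptional facet. Case 1 handles the points $x$ that are too close to that facet for this to be allowed.
\end{example}

\begin{example}
The rings in Theorem~\ref{thm:diagonal} can differ when $X$ is smooth. The Cox ring of the Hirzebruch surface $\mathbb F_2$ is $k[x_0,x_1,x_2,x_3]$, with degrees $f,f,e,e+2f$. Here $f$ is the fiber class and $e$ is the negative section. The element $x_2x_3t^{e+f}$ does not lie in $T/I_\Delta$, since no divisor of the monomial $x_2x_3$ has degree $e+f$. Its square is $x_2\cdot x_3\cdot(x_2t^e)\cdot(x_3t^{e+2f})$, so it lies in $R$. Its degree is $(e+f,e+f)$, and $e+f$ is not nef.
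\end{example}

\end{document}
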